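\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\A}{\mathcal A}
\newcommand{\Bel}{\mathbf B}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\BMO}{{\rm BMO}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{JN}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[The weak John--Nirenberg inequality from the rising sun lemma]
{The sharp weak form of the John--Nirenberg inequality from the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bellman function of the weak John--Nirenberg inequality, found by Vasyunin
and Volberg, is derived in full from one application of the rising sun lemma
and Chebyshev's inequality.
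\end{abstract}

\maketitle

\section{Introduction}

Sharp estimates in the quadratic $\BMO$-norm are usually obtained by the Bellman
function method, which goes back to Burkholder~\cite{Bu}. One writes down a
candidate on a parabolic strip, verifies its local concavity, carries out an
induction on scales by means of a splitting lemma, and finally constructs
functions on which the estimate is attained. We show that for the weak
John--Nirenberg inequality the concavity and the induction can be dispensed
with, and that the same idea simplifies the last step.

Let $J$ be a bounded interval. Write $\av\vf I=\frac1{|I|}\int_I\vf$ and, for a
real function $\vf\in L^2(J)$,
$$
\|\vf\|^2=\sup_{I\subset J}\av{(\vf-\av\vf I)^2}I,\qquad
\BMO_\ve(J)=\{\vf\colon\|\vf\|\le\ve\},
$$
where $I$ runs over subintervals. The inequality in question comes from~\cite{JN}.

\begin{JN}[John, Nirenberg]
There are absolute constants $c_1,c_2>0$ such that, whenever
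$0<\|\vf\|<\infty$ and $\lambda\ge0$,
$$
\frac1{|J|}\,|\{s\in J\colon|\vf(s)-\av\vf J|\ge\lambda\}|\le c_1e^{-c_2\lambda/\|\vf\|}.
$$
\end{JN}

For the $L^1$-based norm the best $c_2$ was found by Korenovskii~\cite{Ko} and
the corresponding best $c_1$ by Lerner~\cite{Le}. Both used the rising sun lemma
of F.~Riesz in the form given by Klemes~\cite{Kl}. For the quadratic norm, Slavin
and Vasyunin~\cite{SV} found the sharp integral form of the inequality. Vasyunin
and Volberg~\cite{VV} then found the sharp weak form, and much more: the exact
bound for $|\{|\vf|\ge\lambda\}|$ in terms of $\lambda$, $\av\vf J$,
$\av{\vf^2}J$ and a bound on the norm. A general theory of such problems was
developed in~\cite{IOSVZ,ISVZ,SZ}. The proofs of the Vasyunin--Volberg theorem
known to us all rest on locally concave functions.

Our proof rests on the following inequality, valid for $\vf\in\BMO_1(J)$:
\begin{equation}\label{key}
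\av{(\vf-t)_+^2}J\le2\av{(\vf-t)_+}J\qquad\text{for all }t\ge\av\vf J-1.
\end{equation}
It follows at once from the rising sun lemma at height $t+1$. If $g(t)$ is its
left-hand side, then it says that $g'\le-g$. So for $\av\vf J=0$ and $\lambda\ge2$,
$$
\frac4{|J|}\,|\{\vf\ge\lambda\}|\le g(\lambda-2)\le e^{2-\lambda}\av{\vf_+^2}J .
$$
Adding the same estimate for $-\vf$ gives the sharp bound
$\frac{e^2}4e^{-\lambda}$. The other upper bounds of~\cite{VV} are no harder.
Moreover, \eqref{key} has a converse for monotone functions, and this converse
controls the norms of the extremizers.

The closest earlier work, apart from~\cite{VV}, is the paper of Abdrakhmanov,
Slavin and Zatitskii~\cite{ASZ} on monotone rearrangements, which builds
on~\cite{SZ}. Up to a truncation, \eqref{key} is the quadratic case of their
Corollary~2.6, proved there by a splitting lemma and Bellman induction. The case
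analysis in our Lemma~\ref{converse} is essentially the one that ends the proof
of their main theorem. Passing from a stopping argument to a differential
inequality for tail integrals is familiar from Gehring's lemma~\cite{Ge}. The
statements in Section~\ref{statements} are due to Vasyunin and Volberg, and our
extremizers have the same distributions as theirs in the cases written out
in~\cite{VV}. What we add is the direct proof of~\eqref{key} and the derivation
of the whole Bellman function from it. No result of the papers above is assumed.

\section{Definitions and statements of the main results}\label{statements}

\subsection{Bellman functions}
For $\ve>0$, $\lambda\ge0$ and $x_1^2\le x_2\le x_1^2+\ve^2$, put
$$
\Bel(x;\lambda,\ve)=\sup\Big\{\frac{|\{|\vf|\ge\lambda\}|}{|J|}\colon
\vf\in\BMO_\ve(J),\ \av\vf J=x_1,\ \av{\vf^2}J=x_2\Big\}.
$$
Replacing $\vf$ by $\pm\vf/\ve$ gives
$\Bel(x_1,x_2;\lambda,\ve)=\Bel(|x_1|/\ve,x_2/\ve^2;\lambda/\ve,1)$.
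We therefore take $\ve=1$ and omit it from the notation. On the strip
$\Omega=\{x\colon x_1^2\le x_2\le x_1^2+1\}$ define
$$
\sigma^2=x_2-x_1^2,\qquad r=1-\sqrt{1-\sigma^2}\in[0,1],
\qquad\text{so that }\ \sigma^2=2r-r^2,
$$
and
\begin{gather}
\label{Q}
Q_t(x)=x_2-2(t+1)x_1+t(t+2)=(x_1-t-1)^2-(1-r)^2,\\
\notag
C(x)=\frac{x_2-x_1^2}{x_2+\lambda^2-2\lambda x_1}
=\frac{\sigma^2}{\sigma^2+(\lambda-x_1)^2}.
\end{gather}

\begin{theorem}[Vasyunin, Volberg]\label{main}
Let $x\in\Omega$ and $x_1\ge0$. If $0\le\lambda\le1$, then
\begin{equation}\label{small}
\Bel(x;\lambda)=\begin{cases}
1,&\Omega_1\colon\ x_2\ge\lambda^2,\\[2pt]
x_2/\lambda^2,&\Omega_2\colon\ \lambda x_1\le x_2<\lambda^2,\\[2pt]
C(x),&\Omega_3\colon\ x_2<\lambda x_1.
\end{cases}
\end{equation}
If $1<\lambda\le2$, then
\begin{equation}\label{medium}
\Bel(x;\lambda)=\begin{cases}
1,&\Omega_1\colon\ x_1\ge\lambda+r,\\[2pt]
1-\frac{\lambda-1}{2\lambda^2}\,Q_\lambda(x),&\Omega_2\colon\ |x_1-\lambda|\le r,\\[2pt]
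C(x),&\Omega_3\colon\ x_2<\lambda x_1,\\[2pt]
x_2/\lambda^2,&\Omega_4\colon\ x_2\ge\lambda x_1,\ x_1\le\lambda-r.
\end{cases}
\end{equation}
If $\lambda>2$, then
\begin{equation}\label{large}
\Bel(x;\lambda)=\begin{cases}
1,&\Omega_1\colon\ x_1\ge\lambda+r,\\[2pt]
1-\frac18\,Q_\lambda(x),&\Omega_2\colon\ |x_1-\lambda|\le r,\\[2pt]
C(x),&\Omega_3\colon\ \lambda-2+r<x_1<\lambda-r,\\[2pt]
\frac r2\,e^{2-\lambda+x_1-r},&\Omega_4\colon\ r\le x_1\le\lambda-2+r,\\[2pt]
\frac{x_2}4\,e^{2-\lambda},&\Omega_5\colon\ x_1\le r.
\end{cases}
\end{equation}
The supremum is attained in every case.
\end{theorem}

This is Theorem~1 of~\cite{VV} in shorter notation. There the subdomains are
drawn by means of the chords $Q_t=0$, which join the points of the lower parabola
over $t$ and $t+2$ and touch the upper parabola. By~\eqref{Q}, the part of
$\Omega$ strictly below such a chord is $t+r<x_1<t+2-r$. The parts to its left and
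right are $x_1\le t+r$ and $x_1\ge t+2-r$. Taking $t=0,\ \lambda-2,\ \lambda$
turns one description into the other.

\begin{cor}
For $\vf\in\BMO_\ve(J)$,
$$
\frac1{|J|}\,|\{|\vf-\av\vf J|\ge\lambda\}|\le
\begin{cases}
1,&0\le\lambda\le\ve,\\
\ve^2/\lambda^2,&\ve\le\lambda\le2\ve,\\
\frac{e^2}4e^{-\lambda/\ve},&2\ve\le\lambda,
\end{cases}
$$
and equality is possible for every $\lambda$.
\end{cor}

\begin{proof}
The best bound is the supremum of $\Bel(0,\xi;\lambda/\ve)$ over $0\le\xi\le1$.
By Theorem~\ref{main} it is attained at $\xi=1$ and has the stated value.
\end{proof}

The one-sided problems of~\cite[Theorem~2]{VV} are settled along the way. For
$\lambda\in\R$, let $\Bel_{\max}(x;\lambda)$ and $\Bel_{\min}(x;\lambda)$ be the
supremum and the infimum of $|\{\vf\ge\lambda\}|/|J|$ over the same class of functions.

\begin{theorem}[Vasyunin, Volberg]\label{onesided}
For all $x\in\Omega$ and $\lambda\in\R$, the function $\Bel_{\max}$ is given by
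the first four lines of~\eqref{large}, with the condition $r\le x_1$ removed from
the fourth. Except at the point $(\lambda,\lambda^2)$, where both functions equal $1$,
$$
\Bel_{\min}(x_1,x_2;\lambda)=1-\Bel_{\max}(-x_1,x_2;-\lambda).
$$
\end{theorem}

\section{Proofs of the theorems}

Only distributions matter, so we use the language of probability. Call a random
variable $Y$ \emph{admissible} if it has the distribution of some
$\vf\in\BMO_1(J)$ with respect to normalized Lebesgue measure. This property does
not depend on $J$ and is preserved by the maps $Y\mapsto\pm Y+c$. It holds for
every $Y$ with values in an interval of length~$2$. Let $\A(x)$ be the class of
admissible $Y$ with $\E Y=x_1$ and $\E Y^2=x_2$. Put
$$
q_t(y)=(y-t)(y-t-2)=(y-t-1)^2-1,\qquad
R_Y(t)=\E\big[(Y-t)_+(Y-t-2)\big].
$$
Thus $\E q_t(Y)=Q_t(x)$ if $Y$ has moments $x_1,x_2$. We shall use repeatedly that
\begin{equation}\label{pointwise}
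(y-t)_+(y-t-2)\le q_t(y)\ \text{ for all }y,\qquad
(y-t)_+(y-t-2)\le0\ \text{ for }y\le t+2.
\end{equation}

We first reduce Theorem~\ref{onesided} to Theorem~\ref{main}. Adding the same
constant to $Y$ and to $\lambda$ changes neither $\Bel_{\max}$ nor the claimed
formula, so we may assume $\lambda>2$ and $x_1\ge r$. Clearly
$\Bel_{\max}\le\Bel$. The extremizers constructed below for these $\lambda$ and $x$ are
nonnegative, so equality holds. Next,
$$
\Bel_{\min}(x;\lambda)=1-\sup_{Y\in\A(x)}\Prob(-Y>-\lambda)
=1-\lim_{\delta\downarrow0}\Bel_{\max}(-x_1,x_2;-\lambda+\delta).
$$
If $r>0$, then $\Bel_{\max}(x;\lambda)$ is continuous in $\lambda$: at the junctions
$\lambda=x_1-r$, $x_1+r$, $x_1+2-r$ the adjacent formulas have the common values
$1$, $1-\frac r2$, $\frac r2$. If $r=0$, then $Y$ is constant and the claim is obvious.

\subsection{The upper estimate}
We recall the rising sun lemma, in the form used in~\cite{Kl,Le}, with its proof.

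\begin{lemma}[Rising sun lemma]\label{sun}
Let $\vf\in L^1(J)$ and $c\ge\av\vf J$. There is an at most countable family of
disjoint intervals $I_j\subset J$ such that $\av\vf{I_j}=c$ for all $j$, and
$\vf\le c$ almost everywhere outside $\bigcup I_j$.
\end{lemma}

\begin{proof}
Take $J=[0,1]$, $G(s)=\int_0^s(\vf-c)$ and $H(s)=\max\{G(1),\min_{[0,s]}G\}$.
The function $H$ is continuous and nonincreasing, agrees with $G$ at $0$ and $1$,
and is locally constant on the open set $\{G\ne H\}$. Let $I_j$ be the components
of this set. Then $G$ takes equal values at the two ends of each $I_j$. On the
remaining set $G$ is nonincreasing, so $\vf-c=G'\le0$ at almost all of its points.
\end{proof}

\begin{lemma}\label{tail}
If $Y$ is admissible, then $R_Y(t)\le0$ for all $t\ge\E Y-1$.
\end{lemma}

\begin{proof}
Let $\vf\in\BMO_1(J)$ be distributed as $Y$, and apply Lemma~\ref{sun} with
$c=t+1$. By~\eqref{pointwise},
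$$
|J|\,R_Y(t)\le\sum_j\int_{I_j}q_t(\vf)
=\sum_j\int_{I_j}\big((\vf-\av\vf{I_j})^2-1\big)\le0.\qedhere
$$
\end{proof}

Now fix $Y\in\A(x)$ with $x_1\ge0$, and write $P=\Prob(|Y|\ge\lambda)$. The bound
$P\le1$ is trivial. The other bounds in Theorem~\ref{main} are of three kinds.

\smallskip
\noindent\emph{The bounds $x_2/\lambda^2$ and $C(x)$.}
These are the inequalities of Chebyshev and Cantelli. For $0\le u<\lambda$,
\begin{equation}\label{cheb}
P\le\frac{\E(Y-u)^2}{(\lambda-u)^2},
\end{equation}
and $u=0$ gives $x_2/\lambda^2$. For $x\in\Omega_3$ put $D=\lambda-x_1$. We claim that
\begin{equation}\label{chord}
D>0,\qquad u:=x_1-\frac{\sigma^2}D=\frac{\lambda x_1-x_2}D>\max\{0,\lambda-2\}.
\end{equation}
If $\lambda\le2$, this follows from $x_1^2\le x_2<\lambda x_1$. If $\lambda>2$, it
follows from $\sigma^2+D(D-2)=Q_{\lambda-2}(x)<0$, because $\lambda-u=D+\sigma^2/D$.
For this $u$ the right-hand side of~\eqref{cheb} is $\sigma^2/(\sigma^2+D^2)=C(x)$.

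\smallskip
\noindent\emph{The domain $\Omega_2$ for $\lambda>1$.}
Put $W=(\lambda-Y)_+$ and $\mu=\min\{\lambda,2\}$. Since $|x_1-\lambda|\le1$,
Lemma~\ref{tail} applies to $Y$ at $t=\lambda$ and to $-Y$ at $t=-\lambda$. It gives
$$
\E\,W(W+2)=Q_\lambda(x)-R_Y(\lambda)\ge Q_\lambda(x),\qquad \E\,W(W-2)\le0.
$$
If $|Y|\ge\lambda$, then $W=0$ or $W\ge2\mu$, so $(1-W/\mu)^2\ge1$. Hence
\begin{equation}\label{triangle}
\begin{aligned}
P\le\E\Big(1-\frac W\mu\Big)^2
&=1-\frac{\mu-1}{2\mu^2}\,\E\,W(W+2)+\frac{\mu+1}{2\mu^2}\,\E\,W(W-2)\\
&\le1-\frac{\mu-1}{2\mu^2}\,Q_\lambda(x).
\end{aligned}
\end{equation}
This is the required bound in both~\eqref{medium} and~\eqref{large}.

\smallskip
\noindent\emph{The domains $\Omega_4$ and $\Omega_5$ for $\lambda>2$.}
Put $u=\max\{x_1-r,0\}$, so that $|x_1-u|\le1$ and $0\le u\le\lambda-2$. The
function $g(t)=\E(Y-t)_+^2$ is continuously differentiable, and $g+g'=R_Y$. By
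Lemma~\ref{tail}, $e^tg(t)$ is nonincreasing for $t\ge x_1-1$. Therefore
\begin{equation}\label{decay}
4\,\Prob(Y\ge\lambda)\le g(\lambda-2)\le e^{2-\lambda+u}\,\E(Y-u)_+^2 .
\end{equation}
The same argument for $-Y$, started at $-u\ge-x_1-1$, gives
$4\,\Prob(Y\le-\lambda)\le e^{2-\lambda-u}\,\E(u-Y)_+^2$. Since $u\ge0$, adding the two yields
$$
P\le\tfrac14\,e^{2-\lambda+u}\,\E(Y-u)^2 .
$$
In $\Omega_5$ we have $u=0$ and $\E(Y-u)^2=x_2$. In $\Omega_4$ we have $u=x_1-r$
and $\E(Y-u)^2=\sigma^2+r^2=2r$. The upper estimate is proved for all $x$ and $\lambda$.

\subsection{The extremizers}
To prove admissibility we use the converse of Lemma~\ref{tail}.

\begin{lemma}\label{converse}
Let $Y$ have variance at most $1$. Suppose that, for both $Z=Y$ and $Z=-Y$, we have
$R_Z(t)\le0$ at every point $t>\E Z-1$ of the support of the law of $Z$. Then $Y$ is admissible.
\end{lemma}

\begin{proof}
Let $m=\E Y$, and let $\vf$ be the nonincreasing right-continuous function on
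$(0,1)$ distributed as $Y$. Its values lie in the support of the law of $Y$. Fix
$I=[\alpha,\beta]\subset(0,1)$; intervals reaching $0$ or $1$ follow by a limit.
The variance of $\vf$ over $I$ is at most $1$ as soon as $\int_Iq_\tau(\vf)\le0$
for some $\tau$. Put $T=\vf(\alpha)$ and $t=\vf(\beta)$. If $T\le t+2$, then
$q_t(\vf)\le0$ on $I$. So assume $T>t+2$.

If $t>m-1$, use that $q_t(\vf)\ge0$ on $(0,\alpha)$:
$$
\int_Iq_t(\vf)\le\int_0^\beta q_t(\vf)=R_Y(t)\le0.
$$
If $T<m+1$, then symmetrically
$\int_Iq_{T-2}(\vf)\le\int_\alpha^1q_{T-2}(\vf)=R_{-Y}(-T)\le0$.
In the remaining case $|\vf-m|\ge1$ outside $I$, so
$\int_Iq_{m-1}(\vf)\le\int_0^1q_{m-1}(\vf)=\E(Y-m)^2-1\le0$.
\end{proof}

Apart from two-valued variables, we need only two constructions.

\begin{lemma}\label{three}
Let $x\in\Omega$, $x_1\ge0$ and $x_2\ge\lambda x_1$. Suppose that either
$0<\lambda\le1$ and $x_2\le\lambda^2$, or $1<\lambda\le2$ and $x_1\le\lambda-r$.
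Let $Y$ equal $\pm\lambda$ with probabilities $(x_2\pm\lambda x_1)/(2\lambda^2)$,
and $0$ otherwise. Then $Y\in\A(x)$ and $\Prob(|Y|\ge\lambda)=x_2/\lambda^2$.
\end{lemma}

\begin{proof}
In the second case too, $x_2\le(\lambda-r)^2+2r-r^2\le\lambda^2$. So $Y$ is well
defined, and its moments are $x_1,x_2$. For $\lambda\le1$ it takes values in
$[-1,1]$. For $\lambda>1$ we apply Lemma~\ref{converse}. By~\eqref{pointwise},
$R_{\pm Y}(t)\le0$ at $t=0$ and $t=\lambda$. The point $t=-\lambda$ has to be
checked only for $-Y$, and only if $x_1>\lambda-1$. In that case
$0<x_1-\lambda+1\le1-r$, so $R_{-Y}(-\lambda)=Q_{\lambda-2}(x)\le0$ by~\eqref{Q}.
\end{proof}

Call a random variable $F\ge0$ a \emph{tail} if $\E F=1$, $\E F^2=2$, and
$R_F(t)\le0$ for all $t\ge0$.

\begin{lemma}\label{glue}
Let $x\in\Omega$, $|x_1-u|\le r$, and let $F^+,F^-$ be tails. Let $Y$ be the mixture
of $u+F^+$, $u-F^-$ and the constant $u$ with the respective weights
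$$
b_+=\tfrac14Q_{u-2}(x),\qquad b_-=\tfrac14Q_u(x),\qquad b_0=1-b_+-b_- .
$$
Then $Y\in\A(x)$. If $u=x_1-r$, then $b_-=0$ and $b_+=r$.
\end{lemma}

\begin{proof}
Formula~\eqref{Q} shows that $b_\pm\ge0$ and gives the last assertion. After a
translation we may assume $u=0$. Then $|x_1|\le1$, $b_\pm=(x_2\pm2x_1)/4$ and
$b_0=1-x_2/2\ge0$, and $Y$ has moments $x_1,x_2$. The hypotheses are symmetric
under $Y\mapsto-Y$, so by Lemma~\ref{converse} it suffices to show that
$R_Y(t)\le0$ for $t>x_1-1$.

For $t\ge0$ we have $R_Y(t)=b_+R_{F^+}(t)\le0$. Let $x_1-1<t<0$. Then
$-F^-\le t+2$, so~\eqref{pointwise} gives
$$
R_Y(t)\le b_+\E q_t(F^+)+b_0q_t(0)=b_+t^2+b_0t(t+2)=:h(t).
$$
For every real $t$ we have $\E q_t(-F^-)=(t+2)^2\ge0$, and hence $h(t)\le Q_t(x)$.
Thus $h$ is convex, $h(0)=0$, and $h(x_1-1)\le Q_{x_1-1}(x)\le0$. It follows that
$h\le0$ on $[x_1-1,0]$.
\end{proof}

We shall use the following tails.

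\smallskip
\noindent\emph{The tail $F_L$, $L\ge0$.}
Let $X$ be exponential with mean $1$. Let $\eta$ be independent of $X$ and equal
to $0$ or $2$ with equal probabilities. Put $F_L=X$ if $X<L$, and $F_L=L+\eta$ if
$X\ge L$. Given $X\ge L$, the variables $X-L$ and $\eta$ have the same first two
moments. Hence $\E F_L=1$, $\E F_L^2=2$, and $R_{F_L}(t)=R_X(t)=0$ for
$0\le t\le L$. For $t>L$ we have $R_{F_L}(t)\le0$ by~\eqref{pointwise}. So $F_L$
is a tail, and $\Prob(F_L=L+2)=\frac12e^{-L}$. Note that $F_0=\eta$.

\smallskip
\noindent\emph{The tail $V_\lambda$, $1<\lambda\le2$.}
The point $(\lambda-1,(\lambda-1)^2+1)$ has $r=1$ and satisfies the hypotheses of
Lemma~\ref{three}. Let $Y$ be the variable given by that lemma, and put
$V_\lambda=\lambda-Y$. It is admissible and nonnegative, with mean $1$ and
variance $1$, so it is a tail by Lemma~\ref{tail}. Its values are
$0,\lambda,2\lambda$, and $\Prob(V_\lambda=\lambda)=2(\lambda-1)/\lambda^2$.

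\smallskip
We can now attain each bound of Theorem~\ref{main}.

\smallskip
\noindent\emph{Points with $x_1\ge\lambda-r$.}
These make up $\Omega_1\cup\Omega_2$ if $\lambda>1$, and a part of $\Omega_1$ if
$\lambda\le1$. Apply Lemma~\ref{glue} with $u=\max\{\lambda,x_1-r\}$ and
$F^+=F_0$. Take $F^-=V_\lambda$ if $1<\lambda\le2$, and $F^-=F_0$ otherwise. If
$u=x_1-r$, then $b_-=0$ and $Y\ge\lambda$. If $u=\lambda$, then
$$
\Prob(|Y|<\lambda)=\tfrac14Q_\lambda(x)\,\Prob(0<F^-<2\lambda).
$$
The last factor equals $0$ for $\lambda\le1$, equals $2(\lambda-1)/\lambda^2$ for
$1<\lambda\le2$, and equals $\frac12$ for $\lambda>2$, as required.

\smallskip
\noindent\emph{The rest of $\Omega_1$ for $\lambda\le1$.}
Here $0\le x_1<1-r$, so $\lambda^2\le x_2\le(1-r)^2+2r-r^2=1$. The variable with
values $\pm\sqrt{x_2}$ and mean $x_1$ belongs to $\A(x)$ and satisfies $|Y|\ge\lambda$.

\smallskip
\noindent\emph{The domain $\Omega_3$.}
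Take $u$ from~\eqref{chord}, and let $Y$ have values $u,\lambda$ and mean $x_1$.
Its variance is $(\lambda-x_1)(x_1-u)=\sigma^2$, and it is admissible because
$\lambda-u<2$. Finally, $\Prob(Y=\lambda)=(x_1-u)/(\lambda-u)=C(x)$.

\smallskip
\noindent\emph{The domains with the bound $x_2/\lambda^2$.}
These are covered by Lemma~\ref{three}.

\smallskip
\noindent\emph{The domains $\Omega_4$ and $\Omega_5$ for $\lambda>2$.}
Apply Lemma~\ref{glue} with $u=\max\{x_1-r,0\}$ and $F^\pm=F_L$, where
$L=\lambda-2-u\ge0$. In $\Omega_4$ we have $b_-=0$ and $b_+=r$, so
$\Prob(Y=\lambda)=\frac r2e^{2-\lambda+x_1-r}$. In $\Omega_5$ we have $u=0$ and
$b_++b_-=x_2/2$, so $\Prob(|Y|=\lambda)=\frac{x_2}4e^{2-\lambda}$.

\smallskip
This proves Theorem~\ref{main}. For $\lambda>2$ the extremizers in
$\Omega_1,\dots,\Omega_4$ are nonnegative, so Theorem~\ref{onesided} is proved as well.
\qed

\section{How the Bellman function and the extremizers\\ can be read off from the proof}

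The remarks in this section are not needed for the proofs. Lemmas~\ref{tail}
and~\ref{converse} describe the distributions of functions in $\BMO_1(J)$
completely. A variable $Y$ with mean $m$ and variance at most $1$ is admissible if
and only if
$$
R_Y(t)\le0\ \text{ for }t\ge m-1,\qquad R_{-Y}(t)\le0\ \text{ for }t\ge-m-1 .
$$
In particular, monotone rearrangement does not increase the quadratic norm, as is
known from~\cite{SZ,ASZ}. Once $x$ is fixed, these conditions are linear in the law
of $Y$. Computing $\Bel(x;\lambda)$ is therefore a linear optimization problem.
Each of our upper bounds is a combination of the constraints, and this is why
neither concavity nor the matching of formulas across subdomains had to be checked.

The extremizers are suggested by the cases of equality. Equality in~\eqref{cheb}
leaves only the values $u$ and $\lambda$, together with $-\lambda$ when $u=0$.
Equality in~\eqref{triangle} leaves only $W\in\{0,2\}$ when $\lambda>2$, and
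$W\in\{0,\lambda,2\lambda\}$ when $\lambda\le2$; this leads to $F_0$ and
$V_\lambda$. Equality in~\eqref{decay} means that $g'=-g$ on $[u,\lambda-2]$ and
that $\lambda$ is the only value above $\lambda-2$; this leads to $F_L$. In the
form of a monotone function, $F_L$ is the logarithm followed by a jump of size~$2$
that appears in~\cite{VV}.

\begin{thebibliography}{99}

\bibitem{ASZ}
M. Abdrakhmanov, L. Slavin, P. Zatitskii. {\em Monotone rearrangement in averaging
classes.} arXiv:2306.16690, 2023.

\bibitem{Bu}
D. Burkholder. {\em Boundary value problems and sharp inequalities for martingale
transforms.} Ann. Probab., Vol.~12, 1984, pp.~647--702.

\bibitem{Ge}
F. Gehring. {\em The $L^p$-integrability of the partial derivatives of a
quasiconformal mapping.} Acta Math., Vol.~130, 1973, pp.~265--277.

\bibitem{IOSVZ}
P. Ivanisvili, N. Osipov, D. Stolyarov, V. Vasyunin, P. Zatitskiy. {\em Bellman
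function for extremal problems in $\BMO$.} Trans. Amer. Math. Soc., Vol.~368, 2016;
arXiv:1205.7018.

\bibitem{ISVZ}
P. Ivanisvili, D. Stolyarov, V. Vasyunin, P. Zatitskiy. {\em Bellman function for
extremal problems in $\BMO$ II: evolution.} Mem. Amer. Math. Soc., Vol.~255, 2018;
arXiv:1510.01010.

\bibitem{JN}
F. John, L. Nirenberg. {\em On functions of bounded mean oscillation.}
Comm. Pure Appl. Math., Vol.~14, 1961, pp.~415--426.

\bibitem{Kl}
I. Klemes. {\em A mean oscillation inequality.} Proc. Amer. Math. Soc., Vol.~93,
1985, pp.~497--500.

\bibitem{Ko}
A. Korenovskii. {\em The connection between mean oscillations and exact exponents
of summability of functions.} Mat. Sb., Vol.~181, 1990, no.~12, pp.~1721--1727.

\bibitem{Le}
A. Lerner. {\em The John--Nirenberg inequality with sharp constants.}
C. R. Math. Acad. Sci. Paris, Vol.~351, 2013, pp.~463--466.

\bibitem{SV}
L. Slavin, V. Vasyunin. {\em Sharp results in the integral-form John--Nirenberg
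inequality.} Trans. Amer. Math. Soc., Vol.~363, 2011, pp.~4135--4169.

\bibitem{SZ}
D. Stolyarov, P. Zatitskiy. {\em Theory of locally concave functions and its
applications to sharp estimates of integral functionals.} Adv. Math., Vol.~291,
2016, pp.~228--273.

\bibitem{VV}
V. Vasyunin, A. Volberg. {\em Sharp constants in the classical weak form of the
John--Nirenberg inequality.} Proc. London Math. Soc., Vol.~108, 2014;
arXiv:1204.1782 (theorem numbers refer to the arXiv version).

\end{thebibliography}
\end{document}
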